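\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\tT}{\widetilde{\mathcal T}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Ls}{L^\star}

\title{The Achievable Running Times of Universal Restart Strategies\\ and a Kraft Inequality for Las Vegas Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a Las Vegas algorithm whose running time has an unknown distribution $p$ with quantiles $Q_p(q)$. If $p$ were known, the best restart strategy would take an expected time of order $\Ls_p=\inf_q Q_p(q)/q$. Refining the universal strategy of Luby, Sinclair and Zuckerman, Scaman \cite{scaman} obtained $O\big(\inf_q \frac{Q_p(q)}{q}\,\psi(\log Q_p(q),\log(1/q))\big)$ without knowing $p$, with the overhead $\psi(a,b)=1+\min\{a+b,\,a\log^2a,\,b\log^2b\}$, and asked whether this is optimal.
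We show that it is not, and we determine all the guarantees that a universal strategy can have. For an arbitrary function $B$ of the distribution, let $\rho(B)$ be the supremum of $\Ls_{\bar p}/\max_iB(p_i)$ over all mixtures $\bar p$ of distributions $p_i$. The best constant $C$ for which one strategy has expected running time at most $C\,B(p)$ for all $p$ lies between $\rho(B)/2$ and $4\rho(B)$, and neither factor can be improved. As a consequence, a nondecreasing overhead $\psi$ is achievable if and only if it satisfies the Kraft inequality $\sup_n\int_0^n\frac{da}{\psi(a,n-a)}<+\infty$. When $\psi$ tends to infinity, the upper limit of these integrals is exactly the optimal leading constant, with natural logarithms. For instance, $1+a+b$ can be lowered to $\sqrt{(1+a)(1+b)}$, for which this constant is $\pi$, but not to $1+\min\{a,b\}$. All lower bounds hold for randomized strategies that may suspend and resume runs.
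\end{abstract}

\section{Introduction}

A Las Vegas algorithm $\cA$ can often be accelerated by aborting long runs and starting afresh \cite{alt,luby}. Luby, Sinclair and Zuckerman \cite{luby} proved that the best expected running time for a known distribution $p$ is of order $\Ls_p=\inf_qQ_p(q)/q$. They also gave one sequence of cutoffs that achieves $O(\Ls_p(1+\log \Ls_p))$ for all $p$, and showed that no bound depending only on $\Ls_p$ has a smaller order. Their constant was later reduced by Orseau, Lelis, Lattimore and Weber \cite{orseau}, and Ashur and Har-Peled \cite{ashur} studied simple randomized alternatives.

Bounds that depend on finer features of $p$ can be smaller. Zamir \cite{zamir} achieved $O(e^{\E[\ln T]})$, where $T\sim p$. The \emph{symmetric parallel restart strategy} (SPRS) of Scaman \cite{scaman} contains both guarantees. It competes with $Q_p(q)/q$ for every $q$, up to an overhead $1+\min\{a+b,\varphi(a),\varphi(b)\}$, where $a=\lfloor\log Q_p(q)\rfloor$, $b=\lfloor\log(1/q)\rfloor$ and $\sum_i1/\varphi(i)<+\infty$. To our knowledge this is the strongest guarantee of its kind. Its optimality, and the existence of a matching lower bound, are left open in \cite{scaman}.

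In this work, we characterize the guarantees that can be met without knowing $p$. Our results are the following.
\begin{enumerate}
\item \textbf{All achievable bounds} (Section~\ref{sec:adaptive}). An arbitrary bound $B(p)$ is achievable up to a constant if and only if $\Ls_{\bar p}\le\rho\max_iB(p_i)$ for some $\rho<+\infty$ and all mixtures $\bar p=\sum_i\pi_ip_i$. For the least such $\rho$, a restart strategy achieves $4\rho B$ and no strategy achieves a constant below $\rho/2$. Both factors are optimal. A deterministic sequence achieves $15\rho B$.
\item \textbf{A Kraft inequality} (Sections~\ref{sec:area} and~\ref{sec:kraft}). An arbitrary overhead $\psi(a,b)$ is achievable if and only if an explicit area grows at most linearly. For nondecreasing $\psi$, this means that $I(n)=\int_0^nda/\psi(a,n-a)$ is bounded.
\item \textbf{Beyond SPRS} (Section~\ref{sec:sprs}). The overhead
\[
\min\Big\{\sqrt{(1+a)(1+b)},\ \varphi(a),\ \varphi(b),\ \varphi(|a-b|)\Big\}
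\]
is achievable. The resulting bound is never worse than that of SPRS, and on some distributions it removes the whole factor $\log\Ls_p$. The summability of $1/\varphi$ is necessary.
\item \textbf{The optimal leading constant} (Section~\ref{sec:leading}). For every nondecreasing overhead that tends to infinity, our upper and lower bounds agree up to a factor $1+o(1)$.
\end{enumerate}

Several ingredients have earlier sources. Lower bounds from distributions with a single finite atom go back to \cite{luby}. The picture of such a distribution as a rectangle, to be covered by the \emph{front} of a sequence of cutoffs, appears in \cite{ashur}. We use fractional fronts and choose them by a minimax argument. Random interleaving of strategies is the main tool of \cite{scaman}. Our factor $4$ comes from a success rate that decays like $2/t$. The same computation underlies the fixed-quantile strategy of \cite[Theorem~2]{scaman} and the rounding scheme of Bansal, Batra, Farhadi and Tetali \cite{bansal} for min-sum set cover \cite{feige}. The related problem of choosing one restart schedule for a given finite set of instances was studied in \cite{streeter}.

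\paragraph{Notations}
We write $\log$ for the binary logarithm, $\ln$ for the natural one, and $\N=\{0,1,\dots\}$. We set $1/\infty=0$, $1/0=+\infty$ and $\sup\emptyset=0$. A \emph{mixture} is a finite convex combination of distributions.

\section{Strategies, schedules and bounds: setup and notations}

The running time $T$ of $\cA$ has a distribution $p$ on $[1,+\infty]$. Let $F_p(x)=\P(T\le x)$, let $Q_p(q)=\min\{x\in[1,+\infty]:F_p(x)\ge q\}$, and let
\[
\Ls_p\;=\;\inf_{q\in(0,1]}\frac{Q_p(q)}{q}\;=\;\inf_{1\le x<+\infty}\frac{x}{F_p(x)}\;\ge\;1\,.
\]
Thus $F_p(x)\le x/\Ls_p$ for all $x\in[0,+\infty)$. We denote by $p_{x,q}$ the distribution with mass $q$ at $x$ and mass $1-q$ at $+\infty$.

Let $T_0,T_1,\dots$ be independent copies of $T$. A \emph{restart strategy} is a sequence of cutoffs $S\in[1,+\infty)^\N$, possibly random but independent of the $T_k$. Run $k$ is aborted after a time $S_k$, and the first successful run is $K^\star=\min\{k:T_k\le S_k\}$. As in \cite{scaman}, we consider the expected running time and a larger quantity in which the last cutoff is paid in full:
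\[
\cT(S,p)=\E\Big[\sum_{k<K^\star}S_k+T_{K^\star}\Big]\quad\le\quad\tT(S,p)=\E\Big[\sum_{k\le K^\star}S_k\Big]\,.
\]
The cost is infinite if no run succeeds. The result that we improve is the following. It is not used in our proofs.

\begin{theorem}[{\cite[Theorem 4]{scaman}}]\label{th:scaman}
If $\varphi:\N\to\R_+$ satisfies $\sum_i1/\varphi(i)<+\infty$, then there are a random restart strategy $S$ and a constant $C$ such that, for all $p$,
\[
\cT(S,p)\;\le\;C\inf_{q\in(0,1]}\frac{Q_p(q)}{q}\big(1+\min\{a+b,\varphi(a),\varphi(b)\}\big)\,,
\]
where $a=\lfloor\log Q_p(q)\rfloor$ and $b=\lfloor\log(1/q)\rfloor$.
\end{theorem}

Our upper bounds are on $\tT$. Our lower bounds are on $\cT$, in a larger model where runs may be suspended and resumed. A \emph{schedule} $S$ is a random family of continuous nondecreasing functions $x_k:\R_+\to\R_+$, $k\in\N$, independent of the $T_k$ and such that $\sum_kx_k(t)\le t$. Here $x_k(t)$ is the time given to run $k$ up to time $t$, if no run has terminated. The schedule stops at $\tau=\inf\{t:\exists k,\ x_k(t)\ge T_k\}$, and $\cT(S,p)=\E[\tau]$. A restart strategy is the schedule $x_k(t)=\min\{S_k,(t-\sum_{j<k}S_j)_+\}$. For $x>0$, let
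\begin{equation}\label{eq:count}
n_S(t,x)=\E\big[\#\{k:x_k(t)\ge x\}\big]\,,\qquad\text{so that}\qquad\int_0^\infty n_S(t,x)\,dx\le t\,.
\end{equation}

\begin{lemma}\label{lem:lower}
Let $S$ be a schedule.
\begin{enumerate}
\item[(a)] For every mixture $\bar p=\sum_i\pi_ip_i$, we have $\sum_i\pi_i\cT(S,p_i)\ge\Ls_{\bar p}/2$.
\item[(b)] For $x\ge1$, $q\in(0,1)$ and $\lambda=-\ln(1-q)$, we have $\cT(S,p_{x,q})\ge\int_0^\infty e^{-\lambda n_S(t,x)}\,dt$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\tau<t$, then $T_k\le x_k(t)$ for some $k$. A union bound gives
\[
\sum_i\pi_i\,\P_{p_i}(\tau<t)\;\le\;\E\Big[\sum_kF_{\bar p}(x_k(t))\Big]\;\le\;\frac{t}{\Ls_{\bar p}}\,,
\]
and (a) follows from $\E[\tau]=\int_0^\infty\P(\tau\ge t)\,dt$. Under $p_{x,q}$, we have $\P(\tau\ge t)\ge\E[(1-q)^{\#\{k:x_k(t)\ge x\}}]$. This is at least $e^{-\lambda n_S(t,x)}$ by Jensen's inequality, which proves (b).
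\end{proof}

A \emph{bound} is any function $B$ from distributions to $(0,+\infty]$ that is finite somewhere. No regularity is assumed. Its best constant is
\[
R(B)\;=\;\inf_{S}\ \sup_{p\,:\,B(p)<+\infty}\frac{\cT(S,p)}{B(p)}\,,
\]
where $S$ ranges over all schedules, and $B$ is \emph{achievable} if $R(B)<+\infty$. We will compare $R(B)$ with
\begin{equation}\label{eq:rho}
\rho(B)\;=\;\sup\Big\{\frac{\Ls_{\bar p}}{\max_iB(p_i)}\ :\ \bar p\text{ is a mixture of }p_1,\dots,p_m\text{ with all }B(p_i)<+\infty\Big\}\,,
\end{equation}
a quantity in which no strategy appears.

\section{A simple strategy for a fixed class of distributions}\label{sec:class}

We begin with the case where $p$ is only known to belong to a class $\cC$, and the same guarantee is wanted on all of $\cC$. A \emph{front} is a nonincreasing function $N:(0,+\infty]\to\R_+$ of finite area $|N|=\int_0^\infty N(x)\,dx$. In particular $N(+\infty)=0$. One should think of $N(x)$ as a fractional number of runs with cutoff at least $x$. Then $|N|$ is their total length and $\E_p[N(T)]$ is their expected number of successes. We say that $N$ \emph{covers} $\cC$ if $\E_p[N(T)]\ge1$ for all $p\in\cC$.

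When $N(1)>0$, we \emph{draw a cutoff from $N$} by taking $Y$ uniform on $(0,N(1))$ and setting $X=\sup\{x:N(x)>Y\}\in[1,+\infty)$. Computing the area by horizontal slices, and noting that $N(T)>Y$ implies $T\le X$, we get
\begin{equation}\label{eq:draw}
\E[X]\le\frac{|N|}{N(1)}\qquad\text{and}\qquad\P(T\le X)\ge\frac{\E_p[N(T)]}{N(1)}\,.
\end{equation}
So if $N$ covers $\cC$, independent cutoffs drawn from $N$ achieve $\tT(S,p)=\E[X]/\P(T\le X)\le|N|$ on $\cC$. The smallest possible area is given by duality. Let
\[
V(\cC)=\sup\{\Ls_{\bar p}:\bar p\text{ is a mixture of elements of }\cC\}\,.
\]

\begin{theorem}\label{th:dual}
Every front that covers $\cC$ has area at least $V(\cC)$. If $V(\cC)<+\infty$, then some front of area $V(\cC)$ covers $\cC$.
\end{theorem}
\begin{proof}
The empty class is covered by $N=0$, so assume $\cC\neq\emptyset$. If $N$ covers $\cC$, then it covers every mixture $\bar p$, and \eqref{eq:draw} gives
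\[
1\;\le\;N(1)\,\E[F_{\bar p}(X)]\;\le\;N(1)\,\E[X]/\Ls_{\bar p}\;\le\;|N|/\Ls_{\bar p}\,.
\]

Now let $V=V(\cC)<+\infty$ and $f_p(x)=F_p(x)/x$ for $x\ge1$. This function is upper semicontinuous and at most $1/x$. For a mixture $\bar p$ of elements of $\cC$, its supremum $1/\Ls_{\bar p}\ge1/V$ is therefore attained at a point of $[1,V]$.

The set $W$ of probability measures on $[1,V]$ is compact for weak convergence. By upper semicontinuity, the sets
\[
W_{p,c}=\Big\{w\in W:\int f_p\,dw\ge c\Big\}\,,\qquad p\in\cC,\quad c<1/V,
\]
are closed. Suppose that $W_{p_1,c}\cap\dots\cap W_{p_m,c}=\emptyset$. Then the convex set $\{(\int f_{p_i}dw)_{i\le m}:w\in W\}$ is disjoint from $[c,+\infty)^m$. A separating hyperplane yields a probability vector $\pi$ such that $\sum_i\pi_if_{p_i}(x)\le c$ for all $x\in[1,V]$. This contradicts the previous paragraph for $\bar p=\sum_i\pi_ip_i$.

The sets $W_{p,c}$ thus have the finite intersection property, so they have a common element $w$. The front $N(x)=V\int_{[x,+\infty)}z^{-1}w(dz)$ satisfies $|N|=V$ and $\E_p[N(T)]=V\int f_p\,dw\ge1$ for all $p\in\cC$.
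\end{proof}

Writing $\{B<L\}$ for the class of all $p$ with $B(p)<L$, we can restate \eqref{eq:rho} as
\begin{equation}\label{eq:levels}
\rho(B)\;=\;\sup_{L>0}\frac{V(\{B<L\})}{L}\,.
\end{equation}

\section{Adaptive strategies through Poisson stages}\label{sec:adaptive}

To achieve a bound $B$, we go through the classes $\{B<L\}$ as $L$ increases. Their fronts may be unrelated, and a single cutoff may be as large as $L$. Algorithm~\ref{alg:poisson} handles this by making a Poisson number of runs in each stage. The analysis of a stage then involves only the area of its front and its expected number of successes.

\begin{algorithm}[t]
\caption{Poisson restart strategy}\label{alg:poisson}
\begin{algorithmic}
\REQUIRE algorithm $\cA$ and fronts $g_0,g_1,\dots$
\FOR{$j=0,1,2,\dots$}
\STATE Sample $M$ from the Poisson distribution of mean $g_j(1)$
\FOR{$i=1,\dots,M$}
\STATE Draw a fresh cutoff $X$ from $g_j$
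\STATE Run $\cA$ with cutoff $X$, and return its output if it terminates
\ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:poisson}
Let $\alpha,\delta>0$, $\beta\in(0,1)$ and $J\in\N$. Assume that $|g_j|\le\delta$ for all $j$, and that $\E_p[g_j(T)]\ge1/(\alpha+\beta j)$ for all $j\ge J$. Then the strategy $S$ of Algorithm~\ref{alg:poisson} satisfies
\[
\tT(S,p)\;\le\;\delta\,\frac{\alpha+J}{1-\beta}\,.
\]
\end{lemma}
\begin{proof}
Let $r_j=\E_p[g_j(T)]$ and $\mu_j=g_j(1)\ge r_j$. As $\sum_j\mu_j=+\infty$, the sequence of cutoffs is almost surely infinite.

Condition on reaching stage $j$, and assume $\mu_j>0$. By \eqref{eq:draw}, each run succeeds with some probability $s\ge r_j/\mu_j$. The stage fails with probability $\E[(1-s)^M]=e^{-\mu_js}\le e^{-r_j}$. The expected number of runs that it starts is
\[
\E\Big[\sum_{i=0}^{M-1}(1-s)^i\Big]\;=\;\mu_j\int_0^1e^{-\mu_jst}\,dt\;\le\;\mu_j\int_0^1e^{-r_jt}\,dt\,.
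\]
The cutoff of a run is independent of the event that this run is started, and has mean at most $\delta/\mu_j$. The expected cost of the stage is thus at most $\delta\int_0^1e^{-r_jt}dt$. The bounds on the cost and on the failure probability also hold if $\mu_j=0$. Summing over the stages,
\[
\tT(S,p)\;\le\;\delta\int_0^\infty\exp\Big(-\int_0^tr_{\lfloor v\rfloor}\,dv\Big)dt\,.
\]
For $v\ge J$ we have $r_{\lfloor v\rfloor}\ge1/(\alpha+\beta v)$. The outer integral is therefore at most
\[
J+\int_J^\infty\Big(\frac{\alpha+\beta J}{\alpha+\beta t}\Big)^{1/\beta}dt\;=\;J+\frac{\alpha+\beta J}{1-\beta}\;=\;\frac{\alpha+J}{1-\beta}\,.\qedhere
\]
\end{proof}

We can now prove the general characterization.

\begin{theorem}\label{th:main}
For every bound $B$,
\[
\tfrac12\,\rho(B)\quad\le\quad R(B)\quad\le\quad4\,\rho(B)\,.
\]
More precisely, if $\rho(B)<+\infty$, there are a random restart strategy $S$ and a deterministic restart strategy $S'$ such that, for all $p$,
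\[
\tT(S,p)\le4\,\rho(B)\,B(p)\qquad\text{and}\qquad\tT(S',p)\le15\,\rho(B)\,B(p)\,.
\]
\end{theorem}
\begin{proof}
The lower bound follows from Lemma~\ref{lem:lower}(a). For the upper bounds, we replace $B$ by $\rho(B)B$ and assume $\rho(B)=1$. Then $B(p)\ge\Ls_p\ge1$. By Theorem~\ref{th:dual} and \eqref{eq:levels}, for each integer $k\ge2$ there is a front $N_k$ of area at most $k$ that covers $\{B<k\}$. Fix $p$ with $B(p)<+\infty$.

Let $S$ be Algorithm~\ref{alg:poisson} with $g_j=\frac{2}{j+2}N_{j+2}$. These fronts have area at most $2$. For $j\ge J=\lfloor B(p)\rfloor-1$ we have $B(p)<j+2$, hence $\E_p[g_j(T)]\ge1/(1+j/2)$. Lemma~\ref{lem:poisson} with $\delta=2$, $\alpha=1$ and $\beta=1/2$ gives $\tT(S,p)\le4\lfloor B(p)\rfloor$.

The strategy $S'$ uses doubling. In stage $j\ge1$, it takes $N=N_{2^j}$ and uses the cutoffs
\[
z_i=\sup\{x:3N(x)\ge i\}\,,\qquad i=1,\dots,\lfloor3N(1)\rfloor\,.
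\]
Their sum is at most $3|N|\le3\cdot2^j$. For each $x\ge1$, at least $\lfloor3N(x)\rfloor$ of them are at least $x$. So if $B(p)<2^j$, then $\sum_iF_p(z_i)\ge3\,\E_p[N(T)]-1\ge2$, and the stage fails with probability at most $e^{-2}$. With $J$ such that $B(p)<2^J\le2B(p)$, we obtain
\[
\tT(S',p)\;\le\;3\cdot2^J+\sum_{i\ge0}3\cdot2^{J+i}e^{-2i}\;\le\;6B(p)\Big(1+\frac1{1-2e^{-2}}\Big)\;\le\;15B(p)\,.\qedhere
\]
\end{proof}

Call $B$ \emph{quasiconvex} if $B(\sum_i\pi_ip_i)\le\max_iB(p_i)$ for every mixture. In this case $\rho(B)$ is simply the supremum of $\Ls_p/B(p)$. A quasiconvex guarantee that can be met when $p$ is known can therefore be met, up to a universal factor, when it is not. This accounts for every achievable bound.

\begin{corollary}\label{cor:convex}
\begin{enumerate}
\item[(a)] A bound $B$ is achievable if and only if there are a quasiconvex $B'$ and a constant $C$ such that $\Ls_p\le B'(p)\le C\,B(p)$ for all $p$.
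\item[(b)] For every schedule $S$, there is a deterministic restart strategy $S'$ such that $\tT(S',p)\le30\,\cT(S,p)$ for all $p$.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) If $B'$ exists, then $\rho(B)\le C$. Conversely, take $B'(p)=\rho(B)\inf\max_iB(p_i)$, where the infimum is over all ways of writing $p$ as a mixture of distributions $p_i$.

(b) We may assume that $B=\cT(S,\cdot)$ is finite somewhere. Then $\rho(B)\le2$ by Lemma~\ref{lem:lower}(a), and Theorem~\ref{th:main} applies.
\end{proof}

Part (b) shows that neither randomness nor suspension gains more than a constant factor. For suspension, this was remarked in \cite{ashur}. Examples of quasiconvex bounds are the means $\phi^{-1}(\E[\phi(T)])$ considered in \cite{zamir,scaman}, and the fixed-quantile bounds $B_q(p)=Q_p(q)/q$. The latter are achieved with constant $4$ in \cite[Theorem~2]{scaman}. As $q\to0$, they turn out to be the hardest bounds of all.

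\begin{theorem}\label{th:sharp}
Both constants in $\frac12\rho(B)\le R(B)\le4\rho(B)$ are optimal. In particular, for $q\in(0,1)$,
\[
\rho(B_q)=1\qquad\text{and}\qquad R(B_q)\;\ge\;\frac{4q}{-\ln(1-q)}\;\xrightarrow[q\to0]{}\;4\,.
\]
\end{theorem}
\begin{proof}
For the constant $1/2$, let $p$ be uniform on $\{1,\dots,n\}$, so that $\Ls_p=n$ and $\E[T]=(n+1)/2$. The bound equal to $n$ at $p$ and to $+\infty$ elsewhere has $\rho=1$ and $R\le(n+1)/(2n)$.

The sets $\{B_q\le L\}=\{p:F_p(qL)\ge q\}$ are convex, and $B_q(p)\ge\Ls_p$ with equality at $p_{x,q}$. Hence $\rho(B_q)=1$. Let $S$ be a schedule with $\cT(S,p_{x,q})\le Cx/q$ for all $x\ge1$. Put $\lambda=-\ln(1-q)$ and $m(u,x)=\lambda\,n_S(u/\lambda,x)$. By \eqref{eq:count} and Lemma~\ref{lem:lower}(b),
\[
\int_1^\infty m(u,x)\,dx\le u\qquad\text{and}\qquad\int_0^\infty e^{-m(u,x)}\,du\le\frac{C\lambda}{q}\,x\,.
\]
For $\gamma>2$, the second inequality gives
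\begin{equation}\label{eq:weighted}
\int_0^\infty\!\!\int_1^\infty x^{-\gamma}e^{-m(u,x)}\,dx\,du\;\le\;\frac{C\lambda}{q\,(\gamma-2)}\,.
\end{equation}
Fix $u=\gamma z$ with $z\ge1$. The minimum of $x^{-\gamma}e^{-m}+z^{-\gamma}m$ over $m\ge0$ equals $z^{-\gamma}(1+\gamma\ln(z/x))$ if $x\le z$, and $x^{-\gamma}$ if $x\ge z$. Integrating over $x\ge1$ and using $\int_1^\infty m(u,x)\,dx\le\gamma z$, we get
\begin{align*}
\int_1^\infty x^{-\gamma}e^{-m(u,x)}\,dx
&\;\ge\;z^{-\gamma}\big(z-1+\gamma(z-1-\ln z)-\gamma z\big)+\frac{z^{1-\gamma}}{\gamma-1}\\
&\;=\;\frac{\gamma}{\gamma-1}\,z^{1-\gamma}-z^{-\gamma}(1+\gamma+\gamma\ln z)\,.
\end{align*}
We integrate over $z\ge1$, with $du=\gamma\,dz$. The left-hand side of \eqref{eq:weighted} is then at least
\[
\frac{\gamma^2}{(\gamma-1)(\gamma-2)}-\frac{\gamma(1+\gamma)}{\gamma-1}-\frac{\gamma^2}{(\gamma-1)^2}\,.
\]
Multiplying by $\gamma-2$ and letting $\gamma\to2$ yields $C\lambda/q\ge4$.
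\end{proof}

\section{From mixtures to a Kraft inequality}

We now specialize to bounds of the form of Theorem~\ref{th:scaman}, for which the optimal fronts are explicit. An \emph{overhead} is a function $\psi:\R_+^2\to[1,+\infty]$ that is finite somewhere. It defines the bound
\[
B_\psi(p)\;=\;\inf_{q\in(0,1]}\frac{Q_p(q)}{q}\,\psi\big(\ln Q_p(q),\,\ln(1/q)\big)\,,
\]
where the terms with $Q_p(q)=+\infty$ are infinite. We call $\psi$ achievable if $B_\psi$ is. Binary logarithms and integer parts can be absorbed into $\psi$.

\subsection{Exact condition for arbitrary overheads}\label{sec:area}

For $L>0$, define
\begin{align*}
G_L&=\{(x,y)\in[1,+\infty)^2:\ xy\,\psi(\ln x,\ln y)<L\}\,,\\
N_L(x)&=\sup\{y:\ (x',y)\in G_L\text{ for some }x'\ge x\}\,.
\end{align*}
Then $N_L$ is a front. Its area $A(L)=|N_L|$ is the area of the union of the rectangles $[0,x]\times[0,y]$ over $(x,y)\in G_L$.

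\begin{theorem}\label{th:area}
For every overhead $\psi$, the front $N_L$ covers $\{B_\psi<L\}$, and
\[
\rho(B_\psi)\;=\;\sup_{L>0}\frac{A(L)}{L}\,.
\]
In particular, $\psi$ is achievable if and only if $A(L)=O(L)$.
\end{theorem}
\begin{proof}
If $B_\psi(p)<L$, then some $(x,y)=(Q_p(q),1/q)$ belongs to $G_L$. As $F_p(x)\ge1/y$, we get $\E_p[N_L(T)]\ge N_L(x)/y\ge1$.

Conversely, if $(x,y)\in G_L$, then $B_\psi(p_{x,1/y})<L$. Any front $N$ that covers $\{B_\psi<L\}$ thus satisfies $N(x)\ge y$, and so $N\ge N_L$. Theorem~\ref{th:dual} gives $V(\{B_\psi<L\})=A(L)$. We conclude by \eqref{eq:levels} and Theorem~\ref{th:main}.
\end{proof}

\subsection{The Kraft inequality for monotone overheads}\label{sec:kraft}

Call $\psi$ \emph{monotone} if it is Borel and nondecreasing in each variable. We write $\psi(\infty,0)$ and $\psi(0,\infty)$ for its limits along the two axes, and we let
\[
I(n)\;=\;\int_0^n\frac{da}{\psi(a,n-a)}\,.
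\]
The points of the segment $a+b=n$ represent the distributions $p_{x,q}$ with $x/q=e^n$, and $1/\psi$ is the share of time that each of them requires. As in Kraft's inequality for prefix codes, the only constraint will be on the sum of the shares. Let $X_L$ and $Y_L$ be the suprema of the first and second coordinates on $G_L$. Both are at most $L$.

\begin{lemma}\label{lem:area}
If $\psi$ is monotone, then $X_L/L\to1/\psi(\infty,0)$ as $L\to+\infty$, and
\begin{align}
\sup_{L>0}\frac{A(L)}L&\;\le\;3+2\sup_{n>0}I(n)\,,\label{eq:supA}\\
\limsup_{L\to+\infty}\frac{A(L)}L&\;=\;\limsup_{n\to+\infty}I(n)+\frac1{\psi(\infty,0)}+\frac1{\psi(0,\infty)}\,.\label{eq:limA}
\end{align}
\end{lemma}
\begin{proof}
By monotonicity, $X_L=\sup\{x\ge1:x\,\psi(\ln x,0)<L\}$. Hence $X_L\le\max\{x_0,L/\psi(\ln x_0,0)\}$ for every $x_0\ge1$, and $X_L\ge L/\psi(\infty,0)$ for large $L$. This gives the limit of $X_L/L$. In the same way, $Y_L/L\to1/\psi(0,\infty)$.

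If $G_L$ is empty, then $A(L)=0$. Otherwise $n=\ln L$ is positive and $G_L$ is a lower set of $[1,+\infty)^2$. Denoting its area by $|G_L|$, we then have
\begin{equation}\label{eq:strips}
A(L)=|G_L|+X_L+Y_L-1\,.
\end{equation}
Let $m(s,k)$ be the Lebesgue measure of $\{a\in[0,s]:\ln\psi(a,s-a)<k\}$. The change of variables $x=e^a$, $y=e^{n-k-a}$ and the identity $1/\psi=\int_{\ln\psi}^\infty e^{-k}dk$ give, respectively,
\[
\frac{|G_L|}{L}=\int_0^ne^{-k}\,m(n-k,k)\,dk\qquad\text{and}\qquad I(s)=\int_0^\infty e^{-k}\,m(s,k)\,dk\,.
\]
The ratio $m(s,k)/s$ is the measure of $\{\theta\in[0,1]:\ln\psi(s\theta,s(1-\theta))<k\}$. It is at most $1$ and nonincreasing in $s$. For $0\le k\le h<n$, it follows that
\[
\frac{n-h}{n}\,m(n,k)\;\le\;m(n-k,k)\;\le\;\frac{n}{n-h}\,m(n-h,k)\,.
\]
Bounding $m$ by $n$ when $k>h$, we obtain
\[
\frac{n-h}{n}\big(I(n)-ne^{-h}\big)\;\le\;\frac{|G_L|}{L}\;\le\;\frac{n}{n-h}\,I(n-h)+ne^{-h}\,.
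\]
Together with \eqref{eq:strips}, the choice $h=n/2$ proves \eqref{eq:supA}, since $ne^{-n/2}\le1$. The choice $h=\sqrt n$ proves \eqref{eq:limA}.
\end{proof}

The fronts $N_L$ also collect the contributions of all quantiles at once. To express this, let
\[
H_\psi(p)\;=\;\bigg(\int_0^1\frac{dq}{Q_p(q)\,\psi\big(\ln Q_p(q),\ln(1/q)\big)}\bigg)^{-1},
\]
where the integrand is zero if $Q_p(q)=+\infty$.

\begin{theorem}[Kraft inequality]\label{th:kraft}
A monotone overhead $\psi$ is achievable if and only if
\[
K\;=\;\sup_{n>0}\int_0^n\frac{da}{\psi(a,n-a)}\;<\;+\infty\,.
\]
In this case, there is a random restart strategy $S$ such that, for all $p$,
\[
\tT(S,p)\;\le\;(12+8K)\,\min\{B_\psi(p),\,2H_\psi(p)\}\,.
\]
\end{theorem}
\begin{proof}
If $\psi$ is achievable, then $\limsup_nI(n)<+\infty$ by Theorem~\ref{th:area} and \eqref{eq:limA}. As $I(n)\le n$, this gives $K<+\infty$.

For the converse, let $B=\min\{B_\psi,2H_\psi\}$. It suffices to show that $N_L$ covers $\{B<L\}$. Indeed, Theorem~\ref{th:dual} and \eqref{eq:supA} then give $\rho(B)\le3+2K$, and Theorem~\ref{th:main} applies.

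Suppose that $\E_p[N_L(T)]<1$. Then $B_\psi(p)\ge L$ by Theorem~\ref{th:area}, which means that
\[
y(q)\;:=\;\frac{L}{Q_p(q)\,\psi(\ln Q_p(q),\ln(1/q))}\;\le\;\frac1q\qquad\text{for all }q\in(0,1]\,.
\]
By monotonicity, $(Q_p(q),y')\in G_L$ whenever $1\le y'<y(q)$. Hence $y(q)\le1+N_L(Q_p(q))$. Integrating over $q$ gives $L/H_\psi(p)\le1+\E_p[N_L(T)]<2$. Thus $B(p)\ge L$, as required.
\end{proof}

For example, the overhead $1+\min\{a,b\}$ has $I(n)=2\ln(1+n/2)$ and is not achievable. On the other hand, for $\theta\in(0,1)$ the geometric mean $\psi_\theta(a,b)=(1+a)^\theta(1+b)^{1-\theta}$ is achievable, because
\begin{equation}\label{eq:beta}
I(n)\;=\;\int_{1/(n+2)}^{1-1/(n+2)}\frac{dv}{v^{\theta}(1-v)^{1-\theta}}\quad\text{increases to}\quad\frac{\pi}{\sin\pi\theta}\,.
\end{equation}

\subsection{Comparison with SPRS}\label{sec:sprs}

\begin{corollary}\label{cor:sprs}
Let $\varphi:\N\to[1,+\infty)$ and $\sigma=\sum_i1/\varphi(i)$. Write $a=\lfloor\log Q_p(q)\rfloor$ and $b=\lfloor\log(1/q)\rfloor$. If $\sigma<+\infty$, there is a random restart strategy $S$ such that, for all $p$,
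\[
\tT(S,p)\;\le\;(32+64\sigma)\inf_{q\in(0,1]}\frac{Q_p(q)}{q}\,\min\Big\{\sqrt{(1+a)(1+b)},\ \varphi(a),\ \varphi(b),\ \varphi(|a-b|)\Big\}\,.
\]
A deterministic strategy achieves the same bound with the constant $120+240\sigma$. If $\sigma=+\infty$, then neither $\varphi(a)$ nor $\varphi(b)$ is an achievable overhead.
\end{corollary}
\begin{proof}
The set $G_L$ of an infimum of overheads is the union of their sets $G_L$. It is thus enough to bound the areas separately and add them.

In natural logarithms $u=\ln x$ and $v=\ln y$, the first overhead is monotone and at least $\sqrt{uv}/\ln2$. So $I(n)\le\pi\ln2$, and its area is at most $8L$ by \eqref{eq:supA}.

Next, let $\Gamma\subset\N^2$ be totally ordered for the coordinatewise order. Consider the overhead equal to a constant $c\ge1$ when $(\lfloor\log x\rfloor,\lfloor\log y\rfloor)\in\Gamma$, and to $+\infty$ otherwise. If its set $G_L$ is nonempty, there is a largest $(a,b)\in\Gamma$ with $2^{a+b}c<L$, and $G_L\subset[0,2^{a+1}]\times[0,2^{b+1}]$. Its area $A(L)$ is therefore at most $4L/c$. For each $i$, we apply this with $c=\varphi(i)$ to the four sets $\{a=i\}$, $\{b=i\}$, $\{a-b=i\}$ and $\{b-a=i\}$. The total area is at most $(8+16\sigma)L$, and Theorems~\ref{th:area} and~\ref{th:main} give both strategies.

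Finally, consider the overhead $\varphi(a)$ and fix $k\in\N$. For $L$ large enough, $N_L(x)\ge L/(x\varphi(i))$ for all $i\le k$ and $x\in[2^i,2^{i+1})$. Hence $\sup_LA(L)/L\ge\ln2\sum_{i\le k}1/\varphi(i)$, which is unbounded in $k$ if $\sigma=+\infty$. Exchanging the two coordinates preserves $A(L)$, so the same holds for $\varphi(b)$.
\end{proof}

As $\sqrt{(1+a)(1+b)}\le1+a+b$, the corollary applied to $1+\varphi$ contains Theorem~\ref{th:scaman}. It also shows that the hypothesis of that theorem is necessary.

The improvement can be as large as the whole overhead. Take the choice $\varphi(i)=1+i\log^2i$ of \cite{scaman}. On each of the following distributions, $\Ls_p=\ell$ and the bound of Theorem~\ref{th:scaman} is $\Theta(\ell\log\ell)$, because $a$ and $b$ are both $\Omega(\log\ell)$ at every finite quantile.
\begin{enumerate}
\item For $p=p_{x,q}$ with $x=1/q=\sqrt\ell$, Corollary~\ref{cor:sprs} gives $O(\ell)$.
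\item Let $Q_p(q)=\max\{\ell q,\ell^{1/3}\}$ for $q\le\ell^{-1/3}$, and $Q_p(q)=+\infty$ otherwise. Then
\[
\frac{1}{H_{\psi_{1/2}}(p)}\;\ge\;\int_{\ell^{-2/3}}^{\ell^{-1/3}}\frac{dq}{\ell q\,(1+\ln\ell)}\;=\;\frac{\ln\ell}{3\ell\,(1+\ln\ell)}\,,
\]
so Theorem~\ref{th:kraft} gives $O(\ell)$ with the geometric mean alone.
\end{enumerate}

No single choice of overhead could replace the characterization. An achievable monotone $\psi$ is unbounded by Theorem~\ref{th:kraft}, so we can pick distinct points $(\ln x_i,\ln y_i)$, $i\ge1$, at which $\psi\ge4^i$. Lowering $\psi$ to $2^i$ at these points adds at most $L$ to $A(L)$. The new overhead is still achievable, and its bound is smaller by a factor at least $2^i$ at $p_{x_i,1/y_i}$.

\subsection{The optimal leading constant}\label{sec:leading}

The gap between the factors $1/2$ and $4$ disappears when the overhead grows. For a schedule $S$, let
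\[
M_L(S)=\sup\{\cT(S,p):B_\psi(p)<L\}\qquad\text{and}\qquad c_\psi(S)=\limsup_{L\to+\infty}\frac{M_L(S)}{L}\,.
\]
Thus $\cT(S,p)\le(c_\psi(S)+o(1))\,B_\psi(p)$, uniformly as $B_\psi(p)\to+\infty$.

\begin{theorem}\label{th:leading}
Let $\psi$ be a monotone overhead with $\psi(\infty,0)=+\infty$. Then the minimum of $c_\psi(S)$ over all schedules is
\[
\kappa\;=\;\frac1{\psi(0,\infty)}+\limsup_{n\to+\infty}\int_0^n\frac{da}{\psi(a,n-a)}\,.
\]
It is attained by a random restart strategy, even with $\tT$ in place of $\cT$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:area}, we have $X_L=o(L)$ and $\kappa=\limsup_LA(L)/L$.

\emph{Lower bound.} It suffices to prove that every schedule satisfies
\begin{equation}\label{eq:exact}
M_L(S)\;\ge\;A(L)-X_L\,.
\end{equation}
We may assume that $G_L\ne\emptyset$ and that $M=M_L(S)$ is finite. By \eqref{eq:count}, the function
\[
\bar N(x)=\frac1M\int_0^\infty e^{-t/M}\,n_S(t,x)\,dt
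\]
is nonincreasing and has area at most $M$. Let $(x,y)\in G_L$ with $y>1$, and let $\lambda=-\ln(1-1/y)\le1/(y-1)$. Lemma~\ref{lem:lower}(b) and the tangent inequality $e^{-v}\ge e^{-s}(1+s-v)$ give
\[
M\;\ge\;\cT(S,p_{x,1/y})\;\ge\;\int_0^\infty e^{-t/M}\Big(1+\frac tM-\lambda\,n_S(t,x)\Big)dt\;=\;2M-\lambda M\bar N(x)\,.
\]
Hence $\bar N(x)\ge1/\lambda\ge y-1$. The inequality $\bar N(x)\ge y-1$ is trivial for $y=1$. So $\bar N\ge N_L-1$ on $(0,X_L)$, and integrating proves \eqref{eq:exact}.

\emph{Upper bound.} Assume $\kappa<+\infty$. We build a front for stage $j$ that serves all the levels $L$ in a wide window $[u_j,U_j]$ around $j$. For $j\ge1$, let
\[
\eta_j=\sup_{L\ge j}\frac{X_L}{L}\,,\qquad\omega_j=\min\big\{\sqrt j,\ \eta_j^{-1/4}\big\}\,,\qquad u_j=\frac j{\omega_j}\,,\qquad U_j=j\,\omega_j\,.
\]
Then $\eta_j\to0$, $1\le\omega_j\to+\infty$, $u_j\to+\infty$ and $X_{U_j}/u_j\le\eta_j\omega_j^2\le\sqrt{\eta_j}$. Consequently the fronts
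\[
h_j\;=\;\frac{1}{u_j}\Big(N_{u_j}+\mathbf 1_{(0,X_{U_j}]}\Big)
\]
satisfy $\limsup_j|h_j|\le\kappa$. We claim that
\begin{equation}\label{eq:window}
B_\psi(p)<L\le U_j\quad\Longrightarrow\quad\E_p[h_j(T)]\ge\frac1{\max\{L,u_j\}}\,.
\end{equation}
If $L\le u_j$, this holds because $N_{u_j}$ covers $p$. Otherwise, choose $(x,y)\in G_L$ with $F_p(x)\ge1/y$, and let $y'=yu_j/L<y$. If $y'\ge1$, monotonicity gives $(x,y')\in G_{u_j}$, so $N_{u_j}(x)\ge y'$. If $y'<1$, the indicator at $x$ exceeds $y'$, since $x\le X_L\le X_{U_j}$. In both cases $h_j(x)\ge y'/u_j=y/L$, and \eqref{eq:window} follows.

Let $S$ be Algorithm~\ref{alg:poisson} with $g_j=h_j/|h_j|$, where $g_j=0$ if $j=0$ or $h_j=0$. Fix $c>\kappa$ and $\varepsilon\in(0,1/c)$. When $L$ is large, every $j\ge J=\lceil\varepsilon L\rceil$ satisfies $|h_j|\le c$ and $\omega_j\ge1/\varepsilon$, and therefore $U_j\ge L$ and $u_j\le\varepsilon j$. For such $j$ and for all $p$ with $B_\psi(p)<L$, \eqref{eq:window} gives $\E_p[g_j(T)]\ge1/(cL+c\varepsilon j)$. By Lemma~\ref{lem:poisson},
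\[
\tT(S,p)\;\le\;\frac{cL+\varepsilon L+1}{1-c\varepsilon}\,.
\]
The strategy $S$ does not depend on $c$ or $\varepsilon$. We divide by $L$, let $L\to+\infty$, and then let $\varepsilon\to0$ and $c\to\kappa$.
\end{proof}

\begin{corollary}\label{cor:pi}
There is a random restart strategy $S$ such that, uniformly as $\Ls_p\to+\infty$,
\[
\tT(S,p)\;\le\;(\pi+o(1))\inf_{q\in(0,1]}\frac{Q_p(q)}{q}\sqrt{\big(1+\ln Q_p(q)\big)\big(1+\ln(1/q)\big)}\,,
\]
and no schedule has a leading constant smaller than $\pi$ for this bound.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{th:leading} to $\psi_{1/2}$, and use \eqref{eq:beta} and $B_{\psi_{1/2}}(p)\ge\Ls_p$.
\end{proof}

\section{Conclusion}

A running time guarantee can be met without knowing the distribution exactly when it dominates, up to a constant, a quasiconvex majorant of $\Ls_p$. For quantile bounds with a monotone overhead, this condition is a Kraft inequality. It answers the optimality question of \cite{scaman}: the overhead of SPRS can be lowered, its summability hypothesis cannot be removed, and Theorem~\ref{th:area} describes every overhead that can take its place.

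Two constants remain undetermined. For deterministic restart strategies, the best factor in Theorem~\ref{th:main} lies between $4$ and $15$. For overheads with $\psi(\infty,0)<+\infty$, such as that of Corollary~\ref{cor:sprs}, Theorem~\ref{th:leading} does not apply, and we locate the best constant only between $\rho/2$ and $4\rho$.

\begin{thebibliography}{AGMKW96}

\bibitem[AGMKW96]{alt}
H.~Alt, L.~Guibas, K.~Mehlhorn, R.~Karp and A.~Wigderson.
A method for obtaining randomized algorithms with small tail probabilities.
\emph{Algorithmica}, 16:543--547, 1996.

\bibitem[AH25]{ashur}
S.~Ashur and S.~Har-Peled.
Quickly avoiding a random catastrophe.
arXiv:2503.04633, 2025.

\bibitem[BBFT21]{bansal}
N.~Bansal, J.~Batra, M.~Farhadi and P.~Tetali.
Improved approximations for min sum vertex cover and generalized min sum set cover.
In \emph{SODA}, 2021. arXiv:2007.09172.

\bibitem[FLT04]{feige}
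U.~Feige, L.~Lov\'asz and P.~Tetali.
Approximating min sum set cover.
\emph{Algorithmica}, 40:219--234, 2004.

\bibitem[LSZ93]{luby}
M.~Luby, A.~Sinclair and D.~Zuckerman.
Optimal speedup of Las Vegas algorithms.
\emph{Information Processing Letters}, 47(4):173--180, 1993.

\bibitem[OLLW18]{orseau}
L.~Orseau, L.~H.~S. Lelis, T.~Lattimore and T.~Weber.
Single-agent policy tree search with guarantees.
In \emph{NeurIPS}, 2018. arXiv:1811.10928.

\bibitem[Sca23]{scaman}
K.~Scaman.
Black-box acceleration of Las Vegas algorithms and algorithmic reverse Jensen's inequalities.
arXiv:2304.11017, 2023.

\bibitem[SGS07]{streeter}
M.~Streeter, D.~Golovin and S.~F. Smith.
Restart schedules for ensembles of problem instances.
In \emph{AAAI}, pages 1204--1210, 2007.

\bibitem[Zam22]{zamir}
O.~Zamir.
The wrong direction of Jensen's inequality is algorithmically right.
arXiv:2211.08563, 2022.

\end{thebibliography}

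\end{document}
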